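\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\{+,0,-\}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\supp}{supp}

\title{Complexes of Oriented Matroids and Pseudohyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove a topological representation theorem for complexes of
  oriented matroids (COMs): a set of sign vectors is a COM if and only
  if it records the cells of an arrangement of pseudohyperplanes in a
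  Euclidean space. Bandelt, Chepoi and Knauer conjectured that every
  COM is a fiber of an oriented matroid, which would have given such a
  theorem. We show that their conjecture is false. The cells of our
  arrangements are instead given as explicit posets, and are
  recognized as balls by adapting the discrete Morse-theoretic method
  with which Hoda constructed bisimplices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A finite family of cooriented hyperplanes divides an open convex
subset of $\R^n$ into cells, and each cell is named by a vector of
signs. \emph{Complexes of oriented matroids}, or \emph{COMs}, were
introduced by Bandelt, Chepoi and Knauer \cite{BCK} as the
combinatorial abstraction of these sets of sign vectors. They include
oriented matroids, affine oriented matroids and the lopsided sets of
Lawrence \cite{Lawrence}. They also describe finite $\mathrm{CAT}(0)$
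cube complexes and finite bipartite mediangle graphs \cite{BCK, CGK}.

Most oriented matroids do not come from hyperplanes. However, by the
Topological Representation Theorem of Folkman and Lawrence \cite{FL},
in the PL form due to Edmonds and Mandel \cite{Mandel}, they all come
from arrangements of pseudospheres. Affine oriented matroids inherit a
representation from this theorem, and Delucchi and Knauer have extended
the affine theory to infinite ground sets \cite{DK}. For general COMs
the problem of finding a representation theorem has remained open. The
proposed route to it is the conjecture of Bandelt, Chepoi and Knauer
that every COM is a \emph{fiber} of an oriented matroid, meaning that
it is obtained by prescribing the signs of some of the elements
\cite{BCK, KM}. In this paper we prove the representation theorem and
disprove the conjecture.

\subsection{Summary of Results}

Let $E$ be a finite set and let
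$\sigma = (\sigma_e)_{e \in E} \colon \R^n \to \sgn^E$ be a function.
A \emph{region} of $\sigma$ is a nonempty set of the form
\[ R(u) = \{ p \in \R^n : \sigma(p)|_A = u \}, \qquad
   A \subseteq E, \quad u \in \sgn^A. \]
We call $\sigma$ an \emph{arrangement of pseudohyperplanes} if, for
every region $R$ and every $e \in E$, either $\sigma_e$ is constant on
$R$ or some homeomorphism from $R$ to a Euclidean space carries
$\sigma_e$ to the sign of the first coordinate. Taking
$A = \emptyset$ shows that each nonconstant $\sigma_e$ describes a
topologically standard cooriented hyperplane of $\R^n$. By induction on
$|A|$, every region is homeomorphic to a Euclidean space. The
definition is an affine analog of the axioms for pseudospheres, and is
close to that of the topoplane arrangements of Forge and Zaslavsky
\cite{FZ}.

\begin{mainthm}[Theorems~\ref{thm:rep} and \ref{thm:converse}]
  \label{main:rep}
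  A subset of $\sgn^E$ is a COM if and only if it is the image of an
  arrangement of pseudohyperplanes in some $\R^n$. One may always take
  $n = |E|$.
\end{mainthm}

The value $n = |E|$ cannot be lowered for the COM $\sgn^E$. The
arrangements we construct are piecewise linear and have a good
compactification.

\begin{mainthm}[Theorem~\ref{thm:rep}]
  \label{main:ball}
  Every COM $\cL \subseteq \sgn^E$ is the poset of interior cells of a
  regular CW decomposition of a PL ball of dimension $|E|$. The cells
  whose signs are prescribed on a subset of $E$, if there are any, form
  the interior of a subcomplex which is a PL ball.
\end{mainthm}

These theorems cannot be deduced from their counterparts for oriented
matroids by the route described above.

\begin{mainthm}[Theorem~\ref{thm:nofiber}]
  \label{main:nofiber}
  There is a COM on ten elements which is not a fiber of any oriented
  matroid. It has two maximal faces, and both are realizable oriented
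  matroids of rank $4$.
\end{mainthm}

The example is not lopsided. We do not settle the earlier conjecture of
Lawrence that lopsided sets are fibers of uniform oriented matroids
\cite{Lawrence, BCK}, although Theorem~\ref{main:rep} does represent
them.

For an oriented matroid, the poset of nonzero covectors is already the
cell poset of the desired sphere. For a COM, the poset lists only the
interior cells. The boundary of a cell is thus partly missing and has
to be supplied, and there is no ambient sphere to take it from. We
follow the method by which Hoda constructed bisimplices \cite{Hoda}: one
writes down the poset that a nonpolyhedral cell ought to have and then
proves, inductively, that it is a cell poset by finding Morse matchings
on it and on each of its over sets. Hoda recognizes spheres in this
way, using the Generalized Poincar\'e Conjecture. We need the following
variant for balls, in which a theorem of Whitehead takes over that
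role.

\begin{mainthm}[Theorem~\ref{thm:recog}]
  \label{main:recog}
  Let $P$ be a collapsible poset whose under sets are PL spheres. If
  each over set of $P$ is either a PL sphere or collapsible then $P$ is
  a PL ball.
\end{mainthm}

We claim no originality for the use of Whitehead's theorem in this kind
of criterion. See Forman \cite[Theorem~5.1]{Forman} and, for a recent
application, \cite{GGP}. The new step is the poset to which it is
applied. As in the work of Edmonds and Mandel, we insert the
pseudohyperplanes one at a time. Each insertion is made in a prism over
the previous arrangement, and the extra dimension gives the room needed
to continue the new pseudohyperplane through the missing parts of the
cell boundaries.

\subsection{Structure of the Paper}

Section~\ref{sec:posets} collects what we need about posets, PL
topology and COMs. Section~\ref{sec:morse} recalls Morse matchings and
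proves the recognition theorem for balls. In Section~\ref{sec:models}
we apply it to embed every COM in a cell poset. From this embedding we
derive the representation theorem and its converse in
Section~\ref{sec:arr}. Section~\ref{sec:fiber}, which can be read on
its own, contains the counterexample to the fiber conjecture.

\section{Posets, PL Balls and Sign Vectors}
\label{sec:posets}

All posets are finite. We write $|P|$ for the order complex of a poset
$P$ and we say that $P$ has a topological property when $|P|$ does. As
in \cite{Hoda}, the \emph{under set} and \emph{over set} of $x \in P$
are
\[ U_x = \{ y \in P : y < x \}, \qquad O_x = \{ y \in P : y > x \}. \]
The link of the vertex $x$ in $|P|$ is the join $|U_x| * |O_x|$.

A \emph{PL ball} or \emph{PL sphere} is a polyhedron that is PL
homeomorphic to a simplex or to the boundary of a simplex. The empty
set is the PL sphere of dimension $-1$. Collapses are meant in the PL
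sense, and a polyhedron is \emph{collapsible} if it collapses to a
point. We use the following standard facts
\cite[Chapters~2 and 3]{RS}.
\begin{itemize}
\item[(PL1)] Links in a PL sphere are PL spheres. The join of two PL
  spheres is a PL sphere, and the join of a PL sphere with a PL ball is
  a PL ball.
\item[(PL2)] The closure of the complement of a PL $d$-ball in a PL
  $d$-sphere is a PL $d$-ball. In particular, deleting the open star of
  a vertex from a PL sphere leaves a PL ball.
\item[(PL3)] Two PL $d$-balls that meet exactly along their common
  boundary form a PL sphere. If two PL $d$-balls meet exactly along a
  PL $(d-1)$-ball lying in both boundaries then a PL homeomorphism from
  their union to $[-1,1]^d$ takes them to the halves $x_1 \ge 0$ and
  $x_1 \le 0$.
\item[(PL4)] Cones and PL balls are collapsible. If $K$ is collapsible
  then so is its join with any compact polyhedron, and the cone on $K$
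  collapses to $K$.
\item[(PL5)] A collapsible PL manifold is a PL ball (Whitehead
  \cite{Whitehead}).
\end{itemize}

A \emph{PL cell poset} is a poset $P$ all of whose under sets are PL
spheres. Such a $P$ is the cell poset of a regular CW structure on
$|P|$ in which the closed cell $x$ is the PL ball $|U_x \cup \{x\}|$
\cite{Bjorner}. We accordingly call its elements \emph{cells}. Each
open interval $(y,x)$ of $P$ occurs as a link in $|U_x|$ and so is a PL
sphere. Hence the over sets of $P$ are again PL cell posets.

The \emph{proper part} of a bounded poset is obtained by deleting its
minimum and maximum. A bounded poset is \emph{spherical} if it has just
one element or its proper part is a PL sphere. If $P$ is a PL cell
poset and $\hat 0$ is a new minimum then all closed intervals of
$P \cup \{\hat 0\}$ are spherical. The opposite of a spherical poset is
spherical. So is the product of two spherical posets because, when both
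have at least two elements, the proper part of the product is PL
homeomorphic to the suspension of the join of the proper parts
\cite{Walker}.

\begin{thm}[{Bj\"orner, Paffenholz, Sj\"ostrand and Ziegler
    \cite[Section~2]{BPSZ}}]
  \label{thm:bier}
  Let $I$ be a bounded poset and let $F \subset I$ be a downward closed
  subset containing the minimum but not the maximum. Order by inclusion
  the intervals $[f,x] \neq I$ with $f \in F$, $x \in I \setminus F$
  and $f < x$. The resulting poset is PL homeomorphic to the proper
  part of $I$.
\end{thm}

We order signs by $0 < +$ and $0 < -$, and we order $\sgn^E$
coordinatewise. For sign vectors $X$ and $Y$ set
\[ \supp X = \{ e : X_e \ne 0 \}, \qquad X^0 = E \setminus \supp X,
   \qquad \Sep(X,Y) = \{ e : X_e = -Y_e \neq 0 \}. \]
The \emph{composition} $X \circ Y$ agrees with $X$ on $\supp X$ and
with $Y$ on $X^0$.

\begin{defn}[\cite{BCK}]
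  A \emph{COM} on $E$ is a nonempty set $\cL \subseteq \sgn^E$
  satisfying the following axioms.
  \begin{itemize}
  \item[(FS)] If $X,Y \in \cL$ then $X \circ (-Y) \in \cL$.
  \item[(SE)] If $X,Y \in \cL$ and $e \in \Sep(X,Y)$ then some
    $Z \in \cL$ has $Z_e = 0$ and agrees with $X \circ Y$ outside
    $\Sep(X,Y)$.
  \end{itemize}
  An \emph{oriented matroid} is a COM that contains the zero vector.
\end{defn}

Thus we identify an oriented matroid with its set of covectors. We say
that $Z$ in (SE) is obtained by \emph{eliminating} $e$ between $X$ and
$Y$. Since $X \circ Y = X \circ \bigl(-(X \circ (-Y))\bigr)$, a COM is
closed under composition. For $A \subseteq E$, the set $\cL|_A$ of
restrictions to $A$ is a COM. For $u \in \sgn^A$ we write
\[ \cL_u = \{ X \in \cL : X|_A = u \}. \]
When it is nonempty, its restriction to $E \setminus A$ is called a
\emph{fiber} of $\cL$. The \emph{face} of $X \in \cL$ is
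$\{ Y \in \cL : Y \ge X \}$.

\begin{lem}
  \label{lem:com}
  Let $\cL$ be a COM on $E$.
  \begin{enumerate}
  \item Every closed interval of $\cL$ is spherical.
  \item If $\cL_u$ is nonempty and $e \in E$ then
    $\{ X_e : X \in \cL_u \}$ consists of one sign or of all three.
  \end{enumerate}
\end{lem}
\begin{proof}
  Restriction to $X^0$ identifies the face of $X$ with an oriented
  matroid. The nonzero covectors of an oriented matroid form a PL cell
  poset, by the theorem of Folkman, Lawrence, Edmonds and Mandel
  \cite[Section~4.3]{BLSWZ}. This gives (1).

  Let $X,Y \in \cL_u$. If $X_e = -Y_e \neq 0$ then eliminating $e$
  gives an element of $\cL_u$ that vanishes at $e$. If
  $X_e = 0 \neq Y_e$ then $X \circ (-Y)$ is an element of $\cL_u$ with
  sign $-Y_e$ at $e$. This gives (2).
\end{proof}

\section{Morse Matchings and the Recognition of Balls}
\label{sec:morse}

A \emph{matching} on a poset is a set of disjoint pairs $a < b$ in
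which $b$ covers $a$. Direct the edges of the Hasse diagram upward and
then reverse the matched ones. The matching is \emph{acyclic} if this
creates no directed cycle. Unmatched elements are \emph{critical}.

\begin{thm}[Forman \cite{Forman}, in the language of Chari \cite{Chari}]
  \label{thm:forman}
  If the critical cells of an acyclic matching on a PL cell poset $P$
  form a downward closed set $C$ then $|P|$ collapses to $|C|$.
\end{thm}

Forman's theorem gives a sequence of elementary cellular collapses.
These are PL collapses by (PL2).

\begin{lem}
  \label{lem:vertical}
  Let $\pi \colon Q \to P$ be order preserving. Suppose that each pair
  of a matching on $Q$ lies in a single point preimage of $\pi$ and
  that no point preimage contains two pairs. Then the matching is
  acyclic.
\end{lem}
\begin{proof}
  The map $\pi$ never decreases along a directed edge, so it is
  constant on any directed cycle. The cycle therefore uses a single
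  reversed edge, coming from a pair $a < b$. The rest of the cycle
  climbs from $a$ to $b$ along other edges, which is impossible since
  $b$ covers $a$.
\end{proof}

\begin{lem}
  \label{lem:remove}
  If the under set or the over set of $x \in P$ is collapsible then
  $|P|$ collapses to $|P \setminus \{x\}|$.
\end{lem}
\begin{proof}
  By (PL4), the link $|U_x| * |O_x|$ is collapsible and the star of $x$
  collapses to it.
\end{proof}

The next theorem is the analog for balls of
\cite[Theorem~B]{Hoda}.

\begin{thm}
  \label{thm:recog}
  Let $P$ be a collapsible PL cell poset in which every over set is
  either a PL sphere or collapsible. Then $P$ is a PL ball, and its
  boundary consists of the cells whose over sets are collapsible.
\end{thm}
\begin{proof}
  We induct on the number of elements. A collapsible over set of $P$
  satisfies the hypotheses of the theorem, since its over sets are over
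  sets of $P$. So it is a PL ball. The link in $|P|$ of a chain
  $x_0 < \cdots < x_k$ is
  \[ |U_{x_0}| * |(x_0,x_1)| * \cdots * |(x_{k-1},x_k)| * |O_{x_k}|. \]
  All factors but the last are PL spheres. By (PL1), the link is a PL
  ball if $O_{x_k}$ is collapsible and is a PL sphere otherwise. Since
  $|P|$ is connected, it is a PL manifold with the stated boundary. By
  (PL5) it is a PL ball.
\end{proof}

\section{Models of COMs}
\seclabel{}\label{sec:models}

\begin{defn}
  \label{defn:model}
  A \emph{model} of dimension $n$ of a COM $\cL$ is a PL cell poset $P$
  containing $\cL$ as an upward closed subposet, such that the maximal
  elements of $\cL$ are cells of dimension $n$. The model is
  \emph{collared} if there is an order preserving map
  $s \colon P \to \cL$ with the following properties.
  \begin{itemize}
  \item[(C1)] For each $y \in P$, the least element of $\cL$ that is
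    greater than or equal to $y$ exists and is $s(y)$.
  \item[(C2)] Whenever $y \le x$ in $P$, there are a spherical poset
    $J$ and an isomorphism $[y,x] \to J \times [s(y),s(x)]$ whose
    second coordinate is $s$.
  \end{itemize}
\end{defn}

The cells outside $\cL$ will form the boundary of our ball. Informally,
a model is collared when the arrangement meets this boundary
transversally. We build models by alternating two operations. The first
truncates the cells outside $\cL$.

\begin{prop}
  \label{prop:truncate}
  A COM with a model of dimension $n$ has a collared model of dimension
  $n$.
\end{prop}
\begin{proof}
  Let $P$ be a model of $\cL$, adjoin a minimum $\hat 0$ and set
  $F = (P \setminus \cL) \cup \{\hat 0\}$. This set is downward closed.
  Let $P'$ be the set of intervals $[f,X]$ with $f \in F$, $X \in \cL$
  and $f < X$, ordered by inclusion. By Theorem~\ref{thm:bier}, the
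  under set of $[f,X]$ in $P'$ is PL homeomorphic to the PL sphere
  $(f,X)$. So $P'$ is a PL cell poset. The map $X \mapsto [\hat 0,X]$
  embeds $\cL$ as an upward closed subposet and preserves dimensions.

  Set $s\bigl([f,X]\bigr) = X$. Then (C1) is immediate. If
  $[f,X] \subseteq [f',X']$ then the elements of $P'$ between these two
  are the $[g,Y]$ with $f' \le g \le f$ and $X \le Y \le X'$. So (C2)
  holds with $J$ the opposite of $[f',f]$.
\end{proof}

The second operation inserts a new element of the ground set. Let $\cL$
be a COM on $E$, let $e \in E$ and let $P$ be a collared model of
$\cL' = \cL|_{E \setminus \{e\}}$. Write the elements of $\cL$ as pairs
$(X,t)$ with $X \in \cL'$ and $t$ the sign at $e$. For $y \in P$ set
\[ S(y) = \bigl\{ t \in \sgn : (s(y),t) \in \cL \bigr\}. \]
By Lemma~\ref{lem:com}(2), $S(y)$ is one of $\{+\}$, $\{-\}$, $\{0\}$
and $\sgn$. We call $y$ \emph{positive}, \emph{negative}, \emph{null}
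or \emph{split}, respectively. If $y \le x$ and $(s(y),t) \in \cL$ with
$t \ne 0$ then composing with a lift of $s(x)$ shows that
$(s(x),t) \in \cL$. Thus
\begin{equation}
  \label{eq:mono}
  y \le x \quad \Longrightarrow \quad
  S(y) \setminus \{0\} \subseteq S(x).
\end{equation}

Take two new symbols $\top$ and $\bot$ and define
\[ Q = \bigl\{ (y,t) : y \in P, \ t \in S(y) \cup \{\top,\bot\}
   \bigr\}. \]
Declare that $(y,t) \le (x,t')$ when $y \le x$ and one of the following
holds.
\begin{itemize}
\item $t = t'$, or $t = 0$ and $t' \in \{+,-\}$.
\item $t = \top$, $t' \in \sgn$, and either $t' = +$ or
  $+ \notin S(y)$.
\item $t = \bot$, $t' \in \sgn$, and either $t' = -$ or
  $- \notin S(y)$.
\end{itemize}
This relation is transitive by \eqref{eq:mono} and so is a partial
order.

One should picture $Q$ as a subdivision of the prism
$|P| \times [0,1]$, with top $\top$ and bottom $\bot$, by a
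hypersurface. The hypersurface runs along the bottom over positive
cells and along the top over negative cells. It crosses the prism over
split cells and it is vertical over null cells. The proof below does
not rely on this picture.

\begin{prop}
  \label{prop:cut}
  If $P$ has dimension $n$ as a model of $\cL'$ then $Q$ is a model of
  $\cL$ of dimension $n+1$.
\end{prop}
\begin{proof}
  It is clear from the definition that $\cL$ is an upward closed
  subposet of $Q$. Fix $x \in P$ and assume, by induction, that the
  under set of $(y,t)$ is a PL sphere whenever $y < x$. We show that
  the under set of each $(x,t)$ is a PL sphere.

  The under sets of $(x,\top)$ and $(x,\bot)$ are copies of $U_x$.
  Suppose $x$ is not split and let $S(x) = \{t\}$. By \eqref{eq:mono},
  each $y \le x$ has $S(y) = \{t\}$ or $S(y) = \{0\}$. The elements of
  $Q$ that are at most $(x,t)$ then form the product of
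  $U_x \cup \{x\}$ with the cell poset of a segment. So the under set
  of $(x,t)$ is a PL sphere and $(x,t)$ has dimension $\dim x + 1$.

  From now on $x$ is split. Exchanging $+$ with $-$ and $\top$ with
  $\bot$ if needed, it suffices to treat $(x,+)$ and $(x,0)$. Let
  \[ D = U_{(x,+)} \setminus \{ (x,0) \}. \]
  We claim that $D$ is a PL ball whose boundary is $U_{(x,0)}$.

  The set $D$ is downward closed in $Q$. It consists of the
  $(y,\top)$ with $y \le x$ and, for each $y < x$ that is not negative,
  of the two elements shown in Table~\ref{tab:pairs}. We call these two
  elements \emph{the pair over} $y$. By the inductive hypothesis, $D$
  is a PL cell poset.

  \begin{table}[ht]
    \centering
    \begin{tabular}{l l l}
      \hline
      Type of $y$ & Lower member & Upper member \\
      \hline
      split & $(y,0)$ & $(y,+)$ \\
      positive & $(y,\bot)$ & $(y,+)$ \\
      null & $(y,\bot)$ & $(y,0)$ \\
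      \hline
    \end{tabular}
    \medskip
    \caption{The pair over a cell $y < x$. There is no pair over a
      negative cell.}
    \label{tab:pairs}
  \end{table}

  By Lemma~\ref{lem:vertical}, applied to the projection to $P$, the
  pairs form an acyclic matching on $D$. For the same reason, the pairs
  contained in an over set of $D$ form an acyclic matching on that over
  set. The critical cells of $D$ are the $(y,\top)$, which form the
  closed cell $(x,\top)$. So $D$ is collapsible by
  Theorem~\ref{thm:forman}.

  We now examine the over set $O_v$ in $D$ of each $v \in D$. The
  following five cases are exhaustive.

  \medskip\noindent
  \emph{Case I. $v = (y,+)$, or $v = (y,\top)$ with $+ \in S(y)$.}
  By \eqref{eq:mono}, $+ \in S(z)$ for all $z \ge y$. If $v = (y,+)$
  then $O_v = \{ (z,+) : y < z < x \}$ is a copy of $(y,x)$. If
  $v = (y,\top)$ then
  \[ O_v = \{ (z,\top) : y < z \le x \} \cup
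           \{ (z,+) : y \le z < x \} \]
  is the proper part of the product of $[y,x]$ with a two element
  chain. In both cases $O_v$ is a PL sphere.

  \medskip\noindent
  \emph{Case II. $v$ is the lower member of the pair over $y$.}
  Then $O_v$ consists of the upper member of this pair together with
  the pairs over all $z$ with $y < z < x$. Indeed, if $y$ is split then
  so is every such $z$. If $y$ is positive or null then
  $- \notin S(y)$, so $v = (y,\bot)$ lies below both members of each of
  these pairs. The matching on $O_v$ has a single critical cell, which
  is minimal. So $O_v$ is collapsible.

  \medskip\noindent
  \emph{Case III. $v = (y,\top)$ with $y$ negative.}
  Every $z \ge y$ is negative or split. So $O_v$ consists of
  \[ T = \{ (z,\top) : y < z \le x \} \]
  together with the pairs over the split cells $z$ with $y < z < x$.
  The set $T$ of critical cells is downward closed in $O_v$ and has a
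  maximum. So $O_v$ is collapsible.

  \medskip\noindent
  \emph{Case IV. $v = (y,0)$ with $y$ null.}
  Consider the interval
  \[ I = \bigl[ (y,0),(x,+) \bigr]
       = \bigl\{ (z,t) : y \le z \le x, \ t \in S(z) \cap \{0,+\}
         \bigr\} \]
  of $Q$. By (C2), it is isomorphic to the product of a spherical poset
  $J$ with the interval $\bigl[ (s(y),0),(s(x),+) \bigr]$ of $\cL$. The
  latter is spherical by Lemma~\ref{lem:com}(1), and so $I$ is
  spherical. We obtain $O_v$ from the proper part of $I$ by deleting
  the element $(x,0)$. By (PL2), $O_v$ is a PL ball and so is
  collapsible.

  \medskip\noindent
  \emph{Case V. $v = (y,\top)$ with $y$ null.}
  Here $O_v$ is the union of $T = \{ (z,\top) : y < z \le x \}$, the
  element $(y,0)$ and the over set of $(y,0)$ in $D$. We remove the
  elements outside $T$ one at a time using Lemma~\ref{lem:remove}.

  First remove $(y,0)$, whose over set is collapsible by Case~IV. Next
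  remove the elements $(z,0)$ with $z$ split, taking larger $z$ first.
  At the moment when $(z,0)$ is removed, its over set is
  $\{ (z',+) : z \le z' < x \}$, which has a minimum. The elements
  outside $T$ that remain are the $(z,t)$ with $y < z < x$ such that
  $t = +$ or $z$ is null. Remove these, taking smaller $z$ first. At
  the moment when $(z,t)$ is removed, its under set is
  $\{ (z',\top) : y < z' \le z \}$, which has a maximum. We are left
  with $T$, which has a maximum. So $O_v$ is collapsible.

  \medskip
  By Theorem~\ref{thm:recog}, $D$ is a PL ball whose boundary consists
  of the cells of Cases II to V. These are the cells over some $y < x$
  that have the form $(y,0)$, or $(y,\top)$ with $+ \notin S(y)$, or
  $(y,\bot)$ with $- \notin S(y)$. They are exactly the elements of
  $U_{(x,0)}$, which proves the claim.

  It follows that $U_{(x,0)}$ is a PL sphere. The order complex of
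  $U_{(x,+)}$ is the union of the ball $|D|$ with a cone on its
  boundary, and so is a PL sphere by (PL3). Since $(x,\top)$ is a
  maximal cell of $D$, this sphere has dimension $\dim x$. So $(x,+)$
  has dimension $\dim x + 1$.

  We have shown that $Q$ is a PL cell poset. Finally, let $(X,t)$ be
  maximal in $\cL$. Closure under composition implies that $X$ is
  maximal in $\cL'$, and $t \ne 0$ if $X$ is split. So $(X,t)$ has
  dimension $n+1$.
\end{proof}

\begin{thm}
  \label{thm:model}
  Every COM on $E$ has a collared model of dimension $|E|$.
\end{thm}
\begin{proof}
  If $E$ is empty then the COM has one element and is its own collared
  model of dimension $0$. Otherwise delete an element of $E$, apply
  induction, and then apply Propositions~\ref{prop:cut} and
  \ref{prop:truncate}.
\end{proof}

\section{Arrangements of Pseudohyperplanes}
\label{sec:arr}

Let $P$ be a collared model of a COM $\cL$ on $E$. For $A \subseteq E$
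and $u \in \sgn^A$, let $P_u$ be the downward closure of $\cL_u$ in
$P$. If $e \notin A$ and $t$ is a sign then $ut$ denotes the extension
of $u$ which has sign $t$ at $e$.

\begin{prop}
  \label{prop:pieces}
  Suppose $\cL_u$ is nonempty. Then $P_u$ is a PL ball and its interior
  cells are exactly the elements of $\cL_u$. Moreover, if $X_e$ is not
  constant on $\cL_u$ then a PL homeomorphism from $|P_u|$ to a cube
  $[-1,1]^k$ takes $|P_{u+}|$, $|P_{u0}|$ and $|P_{u-}|$ to the subsets
  $x_1 \ge 0$, $x_1 = 0$ and $x_1 \le 0$.
\end{prop}
\begin{proof}
  We induct on $|E \setminus A|$. If $A = E$ then $P_u$ is a closed
  cell. Otherwise let $e \in E \setminus A$ be arbitrary. If $X_e$ has
  a constant value $t$ on $\cL_u$ then $\cL_u = \cL_{ut}$ and the first
  assertion holds by induction. So assume that $X_e$ is not constant.
  By Lemma~\ref{lem:com}(2), the sets $\cL_{u+}$, $\cL_{u0}$ and
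  $\cL_{u-}$ are nonempty. By induction they are the sets of interior
  cells of the PL balls $P_{u+}$, $P_{u0}$ and $P_{u-}$.

  If $X \in \cL_{u0}$ and $Y \in \cL_{u\pm}$ then
  $X \le X \circ Y \in \cL_{u\pm}$. So $P_{u0}$ is contained in both
  $P_{u+}$ and $P_{u-}$, and $P_u = P_{u+} \cup P_{u-}$. As $P_{u0}$ is
  disjoint from $\cL_{u\pm}$, it lies in the boundaries of both balls.
  Conversely, let $y \in P_{u+} \cap P_{u-}$. By (C1), $s(y)$ lies
  below elements of both $\cL_{u+}$ and $\cL_{u-}$. So $s(y)_e = 0$ and
  $s(y)|_A \le u$. For any $Z \in \cL_{u0}$ we then have
  $y \le s(y) \circ Z \in \cL_{u0}$. Hence
  $P_{u+} \cap P_{u-} = P_{u0}$.

  It remains to compare dimensions. Let $X$ be maximal in $\cL_{u0}$
  and let $Z' > X$ be maximal in $\cL_{u+}$. We claim that $Z'$ covers
  $X$ in $P$. Suppose $X < Z < Z'$. Then $Z \in \cL_u$, and $Z_e = +$
  by the maximality of $X$. Eliminate $e$ between $Z'$ and
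  $X \circ (-Z)$ to obtain $V \in \cL$. These two vectors are separated
  only on $\supp Z \setminus \supp X$, a set which misses $A$, and $V$
  agrees with $Z'$ elsewhere. So $V \in \cL_{u0}$ and $V \ge X$. Also
  $V$ is nonzero on the nonempty set $\supp Z' \setminus \supp Z$. Thus
  $V > X$, a contradiction.

  Hence $P_{u+}$ has dimension one more than $P_{u0}$, and likewise for
  $P_{u-}$. By (PL3) we obtain the required homeomorphism to a cube. It
  shows that $P_u$ is a PL ball whose interior is the union of the
  interiors of $P_{u+}$, $P_{u0}$ and $P_{u-}$.
\end{proof}

\begin{thm}
  \label{thm:rep}
  Let $\cL$ be a COM on $E$. There is a regular CW decomposition of a
  PL ball of dimension $|E|$ whose poset of interior cells is $\cL$,
  and in which each nonempty $\cL_u$ is the set of interior cells of a
  subcomplex that is a PL ball. The function sending each interior
  point to the sign vector of its open cell is an arrangement of
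  pseudohyperplanes in $\R^{|E|}$ with image $\cL$.
\end{thm}
\begin{proof}
  Let $P$ be the collared model of Theorem~\ref{thm:model}. By (C1),
  $P$ is the downward closure of $\cL$. So
  Proposition~\ref{prop:pieces}, with $A = \emptyset$, shows that $|P|$
  is a PL ball of dimension $|E|$ with interior cells $\cL$. Identify
  its interior with $\R^{|E|}$. The region $R(u)$ is the union of the
  open cells of $\cL_u$, which is the interior of the PL ball $|P_u|$.
  The last assertion of Proposition~\ref{prop:pieces} now gives the
  defining condition of an arrangement.
\end{proof}

\begin{rmk}
  In an arrangement with image $\sgn^E$, setting the coordinates to
  zero one after another lowers the dimension of the region by one each
  time. So this COM has no representation in dimension less than $|E|$.
\end{rmk}

\begin{thm}
  \label{thm:converse}
  The image of an arrangement of pseudohyperplanes is a COM.
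\end{thm}
\begin{proof}
  Let $\sigma \colon \R^n \to \sgn^E$ be an arrangement with image
  $\cL$. The sets $\sigma_e^{-1}(+)$ and $\sigma_e^{-1}(-)$ are open.

  We first show that if $\sigma(p)$ vanishes on $A$ then $p$ is in the
  closure of every region $R(u)$ with $u \in \sgn^A$. We induct on
  $|\supp u|$, for all $A$ at once. If $u = 0$ then $p \in R(u)$.
  Otherwise take $e \in \supp u$ and let $u'$ be the restriction of $u$
  to $A \setminus \{e\}$. If $\sigma_e$ is constant on $R(u')$ then
  $R(u) = R(u')$ and induction applies. If it is not then $R(u'0)$ is a
  region contained in the closure of $R(u)$, and $p$ is in the closure
  of $R(u'0)$ by induction.

  Let $X = \sigma(p)$ and $Y \in \cL$. By the previous paragraph,
  $R(Y|_{X^0})$ has points arbitrarily close to $p$. Those close enough
  have sign vector $X \circ Y$. So $\cL$ is closed under composition.

  Let $e \in \Sep(X,Y)$. The vectors $X \circ Y$ and $Y \circ X$ have
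  the same restriction $u$ to $E \setminus \Sep(X,Y)$ and have opposite
  signs at $e$. So $\sigma_e$ is not constant on $R(u)$ and therefore
  vanishes somewhere on it. This proves (SE).

  To prove (FS), fix $X \in \cL$ and let $\cK = \cL|_{X^0}$. This is
  the image of a subarrangement, so it is closed under composition and
  satisfies (SE). It also contains $0$. It suffices to prove that
  $\cK = -\cK$, for then $X \circ (-Y) = X \circ Y'$ for some
  $Y' \in \cL$.

  Let $Z \in \cK$ be nonzero and assume that $-U \in \cK$ for all
  $U \in \cK$ of smaller support. Take $f \in \supp Z$. On the region
  where $\sigma$ vanishes on $X^0 \setminus \supp Z$, the function
  $\sigma_f$ takes the values $0$ and $Z_f$, and so it also takes the
  value $-Z_f$. After composing with $Z$ we find $V \in \cK$ with
  $V \ne Z$ and $\supp V = \supp Z$. Choose such a $V$ for which
  $\Sigma = \Sep(Z,V)$ is minimal under inclusion, and eliminate some
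  $e \in \Sigma$ to obtain $U \in \cK$. Then $U_e = 0$ and $U$ agrees
  with $Z$ outside $\Sigma$.

  The vectors $U \circ Z$ and $U \circ V$ have the same support as $Z$.
  Since $\Sep(Z,U \circ Z) \subseteq \Sigma \setminus \{e\}$,
  minimality gives $U \circ Z = Z$. It follows that $\Sep(Z,U \circ V)$
  is the set of elements of $\Sigma$ at which $U$ vanishes. This set
  contains $e$, so by minimality it is all of $\Sigma$. Hence
  $-Z = (-U) \circ V \in \cK$.
\end{proof}

\section{A COM That Is Not a Fiber}
\label{sec:fiber}

We glue two realizable oriented matroids along a common face, which is
a simple instance of the amalgamation of COMs in \cite{BCK}. The face
is the oriented matroid of a convex hexagon. One side of the gluing
will force the three long diagonals of the hexagon to be concurrent and
the other side will forbid it.

Let $E$ be the disjoint union of five sets $\ell_1$, $\ell_2$,
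$\ell_3$, $m_1$ and $m_2$, each having two elements. Set
$E_0 = \ell_1 \cup \ell_2 \cup \ell_3$ and $E_j = E_0 \cup m_j$ for
$j = 1,2$. Let $\cM_j$ be the oriented matroid on $E_j$ realized by the
following vectors of $\R^4$, where $\epsilon_1 = 0$ and $\epsilon_2$ is
small and positive.
\begin{align*}
  \ell_1 &: \quad (1,0,1,0), \quad (-1,0,1,0) \\
  \ell_2 &: \quad (0,1,1,0), \quad (0,-1,1,0) \\
  \ell_3 &: \quad (1,1,1,0), \quad (-1,-1+\epsilon_j,1,0) \\
  m_j &: \quad (0,0,0,1), \quad (0,0,1,1)
\end{align*}
The first six vectors are the vertices of a convex hexagon and any
three of them are independent. So $\cM_1|_{E_0} = \cM_2|_{E_0}$ once
$\epsilon_2$ is small enough. The span of $m_j$ meets the span of $E_0$
in the line through $(0,0,1,0)$. This line lies in the span of $\ell_i$
except when $i = 3$ and $j = 2$. Thus in $\cM_j$ we have the following
ranks.
\begin{equation}
  \label{eq:ranks}
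  \begin{gathered}
    r(\ell_i) = r(m_j) = 2, \qquad r(\ell_1 \cup \ell_2 \cup m_j) = 4,
    \\
    r(\ell_i \cup m_j) =
    \begin{cases}
      4, & \text{if $i = 3$ and $j = 2$,} \\
      3, & \text{otherwise.}
    \end{cases}
  \end{gathered}
\end{equation}

Let $\cL^j$ be the set of $X \in \sgn^E$ such that $X|_{E_j} \in \cM_j$
and $X$ is positive on both elements of $E \setminus E_j$. Set
$\cL = \cL^1 \cup \cL^2$.

\begin{lem}
  \label{lem:example}
  The set $\cL$ is a COM and $\cL|_{E_j} = \cM_j$ for $j = 1,2$.
\end{lem}
\begin{proof}
  The last coordinate of $\R^4$ gives a covector $C \in \cM_1$ that is
  zero on $E_0$ and positive on $m_1$. Let $X \in \cL^2$. Some
  $X' \in \cM_1$ agrees with $X$ on $E_0$, and so
  $X|_{E_1} = C \circ X' \in \cM_1$. Hence $\cL|_{E_1} = \cM_1$, and in
  the same way $\cL|_{E_2} = \cM_2$. It follows that if $X \in \cL^j$
  and $Y \in \cL$ then $X \circ (-Y) \in \cL^j$. This proves (FS).

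  Let $X,Y \in \cL$ and $e \in \Sep(X,Y)$. We can choose $j$ so that
  $e \in E_j$ and at least one of $X$ and $Y$ is in $\cL^j$. Indeed, if
  both are in the same $\cL^j$ then $\Sep(X,Y) \subseteq E_j$, and
  otherwise any $j$ with $e \in E_j$ will do. Eliminate $e$ between
  $X|_{E_j}$ and $Y|_{E_j}$ in $\cM_j$ and extend the result by
  positive signs to an element $Z \in \cL^j$. At each
  $f \in E \setminus E_j$, one of $X$ and $Y$ is positive. So either
  $f \in \Sep(X,Y)$ or $(X \circ Y)_f = + = Z_f$. This proves (SE).
\end{proof}

The maximal faces of $\cL$ are $\cL^1$ and $\cL^2$. The minimum $Z^j$
of $\cL^j$ has zero set $E_j$. The rank computation below is the
classical one behind the bundle theorem and the V\'amos matroid.
Related arguments obstruct amalgams of matroids in the work of Bachem
and Kern \cite{BK}.

\begin{thm}
  \label{thm:nofiber}
  The COM $\cL$ is not a fiber of any oriented matroid.
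\end{thm}
\begin{proof}
  Suppose $\cN$ is an oriented matroid on $E \sqcup A$ and
  $\cL = \cN_u|_E$ for some $u \in \sgn^A$. After contracting the
  elements at which $u$ vanishes, we may assume that $\supp u = A$.
  Then $Z^j$ lifts to a covector $\tilde Z^j \in \cN_u$ with zero set
  $E_j$, and so $E_j$ is a flat of $\cN$. For any $X \in \cN$, the
  covector $\tilde Z^j \circ X$ lies in $\cN_u$ and agrees with $X$ on
  $E_j$. Hence $\cN|_{E_j} = \cL|_{E_j} = \cM_j$ by
  Lemma~\ref{lem:example}. So the rank function $r$ of $\cN$ satisfies
  \eqref{eq:ranks}. We write unions as juxtapositions.

  The set $\ell_1\ell_2 m_1$ has rank $4$ and lies in the flat $E_1$,
  which misses $m_2$. The set $\ell_3 m_2$ has rank $4$ and lies in the
  flat $E_2$, which misses $m_1$. Therefore
  \begin{equation}
    \label{eq:five}
    r(\ell_1\ell_2 m_1 m_2) \ge 5 \qquad \text{and} \qquad
    r(\ell_3 m_1 m_2) \ge 5.
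  \end{equation}
  For $i = 1,2$, submodularity gives
  \[ r(\ell_i m_1 m_2) \le r(\ell_i m_1) + r(\ell_i m_2) - r(\ell_i)
     = 4. \]
  Applying it again, with the first inequality of \eqref{eq:five}, we
  get
  \[ r(m_1 m_2) \le r(\ell_1 m_1 m_2) + r(\ell_2 m_1 m_2)
     - r(\ell_1\ell_2 m_1 m_2) \le 3. \]
  A last application gives
  \[ r(\ell_3 m_1 m_2) \le r(\ell_3 m_1) + r(m_1 m_2) - r(m_1)
     \le 4, \]
  which contradicts the second inequality of \eqref{eq:five}.
\end{proof}

By Theorem~\ref{thm:rep}, $\cL$ is nevertheless the image of an
arrangement of ten pseudohyperplanes. So arrangements of
pseudohyperplanes give strictly more sets of sign vectors than the
regions of arrangements of pseudospheres do.

\begin{thebibliography}{99}

\bibitem{BK} A.~Bachem and W.~Kern. On sticky matroids.
  \emph{Discrete Math.}, 69:11--18, 1988.

\bibitem{BCK} H.-J. Bandelt, V.~Chepoi, and K.~Knauer. COMs: complexes
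  of oriented matroids. \emph{J. Combin. Theory Ser. A}, 156:195--237,
  2018.

\bibitem{Bjorner} A.~Bj\"orner. Posets, regular CW complexes and Bruhat
  order. \emph{European J. Combin.}, 5:7--16, 1984.

\bibitem{BLSWZ} A.~Bj\"orner, M.~Las~Vergnas, B.~Sturmfels, N.~White,
  and G.~M. Ziegler. \emph{Oriented Matroids}. Cambridge University
  Press, second edition, 1999.

\bibitem{BPSZ} A.~Bj\"orner, A.~Paffenholz, J.~Sj\"ostrand, and G.~M.
  Ziegler. Bier spheres and posets. \emph{Discrete Comput. Geom.},
  34:71--86, 2005.

\bibitem{Chari} M.~K. Chari. On discrete Morse functions and
  combinatorial decompositions. \emph{Discrete Math.}, 217:101--113,
  2000.

\bibitem{CGK} V.~Chepoi, A.~Genevois, and K.~Knauer. Cell structure of
  mediangle graphs. arXiv:2505.23293.

\bibitem{DK} E.~Delucchi and K.~Knauer. Finitary affine oriented
  matroids. \emph{Discrete Comput. Geom.}, 73, 2025.

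\bibitem{FL} J.~Folkman and J.~Lawrence. Oriented matroids.
  \emph{J. Combin. Theory Ser. B}, 25:199--236, 1978.

\bibitem{FZ} D.~Forge and T.~Zaslavsky. On the division of space by
  topological hyperplanes. \emph{European J. Combin.}, 30:1835--1845,
  2009.

\bibitem{Forman} R.~Forman. Morse theory for cell complexes.
  \emph{Adv. Math.}, 134:90--145, 1998.

\bibitem{GGP} E.~J. Gonz\'alez, J.~Gonz\'alez, and M.~C.
  P\'erez-Morales. Discrete configuration spaces of simplex skeleta: a
  middle-dimensional manifold phenomenon. arXiv:2611.12847.

\bibitem{Hoda} N.~Hoda. Bisimplicial complexes and asphericity.
  arXiv:1804.04630.

\bibitem{KM} K.~Knauer and T.~Marc. On tope graphs of complexes of
  oriented matroids. \emph{Discrete Comput. Geom.}, 63:377--417, 2020.

\bibitem{Lawrence} J.~Lawrence. Lopsided sets and orthant-intersection
  by convex sets. \emph{Pacific J. Math.}, 104:155--173, 1983.

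\bibitem{Mandel} A.~Mandel. \emph{Topology of Oriented Matroids}. PhD
  thesis, supervised by J.~Edmonds, University of Waterloo, 1982.

\bibitem{RS} C.~P. Rourke and B.~J. Sanderson. \emph{Introduction to
    Piecewise-Linear Topology}. Springer, 1972.

\bibitem{Walker} J.~W. Walker. Canonical homeomorphisms of posets.
  \emph{European J. Combin.}, 9:97--107, 1988.

\bibitem{Whitehead} J.~H.~C. Whitehead. Simplicial spaces, nuclei and
  $m$-groups. \emph{Proc. London Math. Soc. (2)}, 45:243--327, 1939.

\end{thebibliography}

\end{document}
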